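\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{theoremmain}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}

\title{Jointly primitive knots and $(1,2)$--knots from a single surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Baker-Hoffman-Licata that the \textit{longitudinally jointly primitive} knots are exactly the surgery duals of $(1,2)$--knots in lens spaces. Each of the two conditions describes a manifold as a handlebody glued to a block that contains the knot. We check that surgery turns a block of the first kind into one of the second kind, and that there is only one block of the second kind. Both implications follow at once.
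\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BHL}, Baker-Hoffman-Licata introduced longitudinally jointly primitive (LJP) knots to account for the asymmetric hyperbolic manifolds with two lens space fillings that had been found in \cite{DHL}. Such a knot lies on a twice-punctured torus whose exterior is a handlebody; see Definition~\ref{dfn:ljp}. Their main result is the following.

\begin{theoremmain}
Let $K$ be a framed knot in a closed orientable $3$--manifold, and let $K^*$ be the dual knot of the framed surgery. Then $K$ is LJP if and only if $K^*$ is a $(1,2)$--knot in a lens space.
\end{theoremmain}

\noindent
This is the two-bridge analogue of Berge's correspondence between doubly primitive knots and $(1,1)$--knots \cite{Berge}, for which see also \cite[Appendix]{Saito} and \cite[Lemma 3]{BDH}.

The only earlier proof that we know of is the one in \cite[Section 2.1]{BHL}. It makes a separate construction for each implication:
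\begin{enumerate}
\item Given an LJP knot, it forms a second genus $3$ handlebody and builds disks to show that a second pair of curves is jointly primitive there.
\item Given a $(1,2)$--knot, it places two bridges in meridional disks, threads a core curve to the left of one bridge and to the right of the other, selects a cable of this core, tubes the spanning annulus along the knot, and finally locates the dual knot on the resulting surface.
\end{enumerate}
We dispense with (2) altogether. In a $(1,2)$--splitting, the union of one solid torus with a neighborhood of the framed knot is always the same up to homeomorphism. So it is enough to see this piece arise \emph{once} by surgery on a thickened twice-punctured torus, and the forward implication already provides that. We also shorten (1). After the surgery, two of the bridges are visibly fibers of a thickened annulus, so the second handlebody is not needed.

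\subsection{Overview}

Section~\ref{sec:blocks} recalls the definitions and names the two pieces to be compared. Section~\ref{sec:proof} carries out the surgery (Lemma~\ref{lem:surgery}), proves the uniqueness (Lemma~\ref{lem:unique}), and deduces Theorem~\ref{thm:main}. Section~\ref{sec:connections}, which the proof does not use, notes that the same argument characterizes the duals of $(g,2)$--knots for every $g$.

Although we assume no result of \cite{BHL}, the division of the surgery solid torus into four handles in Lemma~\ref{lem:surgery} is taken from that paper, as is the Heegaard torus it produces. It refines the usual description of surface framed surgery by $2$--handles; see \cite{Berge, Dean}. Lemma~\ref{lem:drill} is standard, and so is the fact that trivial arcs in a handlebody are unique up to homeomorphism. Our contribution is the use of this uniqueness to run a single surgery in both directions.

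\section{Jointly primitive presentations and blocks}\label{sec:blocks}

We work in the PL category and write $I=[-1,1]$. Our $3$--manifolds are compact, connected, and orientable, but homeomorphisms may reverse orientation. A \emph{framing} of a knot $K$ is a choice of longitude. The core $K^*$ of the surgery along this longitude is framed by the meridian of $K$, so framed surgery on $K^*$ gives back the framed knot $K$.

Properly embedded arcs in a $3$--manifold are \emph{trivial} if they have disjoint \emph{bridge disks}, each bounded by one of the arcs together with an arc in the boundary, its \emph{shadow}. A \emph{$(g,2)$--knot} is a knot that meets each handlebody of some genus $g$ Heegaard splitting in two trivial arcs. Every manifold with a genus one splitting counts as a lens space, including $S^3$ and $S^1\times S^2$.

Disjoint curves $K_+,K_-$ in the boundary of a handlebody are \emph{jointly primitive} if there are disjoint properly embedded disks $D_+,D_-$, transverse to the curves, with $|K_i\cap D_j|=\delta_{ij}$.

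\begin{dfn}[\cite{BHL}]\label{dfn:ljp}
A framed knot $K$ in a closed $3$--manifold $Y$ is \emph{longitudinally jointly primitive}, or \emph{LJP}, if there are disjoint solid tori $N_0,N_1\subset Y$ and a twice-punctured torus $\Sigma$, properly embedded in their exterior with product neighborhood $\Sigma\times I$, such that
\begin{enumerate}
\item $K$ is a non-separating curve in $\Sigma$, and $\Sigma$ induces its framing;
\item $\Sigma$ meets $N_1$ in a longitude; and
\item the exterior $H$ of $N_0\cup(\Sigma\times I)\cup N_1$ is a handlebody in which the impressions $K_\pm=K\times\{\pm1\}$ are jointly primitive.
\end{enumerate}
\end{dfn}

Since $\bdry H$ is connected, $\Sigma$ has one boundary curve $\sigma_i$ on each $\bdry N_i$. No condition is placed on $\sigma_0$.

The next lemma appears in \cite{BHL} as a second form of the definition of jointly primitive curves; compare \cite{Gordon}. We include the reason for completeness.

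\begin{lemma}\label{lem:drill}
Let $V$ be obtained from a $3$--manifold $H$ by attaching $2$--handles along curves $K_+$ and $K_-$. Then $H$ is a handlebody in which $K_\pm$ are jointly primitive if and only if $V$ is a handlebody in which the two cocores are trivial.
\end{lemma}

\begin{proof}
Bridge disks for the cocores restrict to disks $D_\pm\subset H$ as above, and such disks extend radially across the $2$--handles to bridge disks. When these disks exist, the $2$--handles cancel the $1$--handles of $H$ with cocores $D_\pm$. Then $V$ is homeomorphic to $H$ cut along $D_+\cup D_-$, so $V$ is a handlebody if and only if $H$ is.
\end{proof}

\begin{dfn}\label{dfn:blocks}
A \emph{block} is a $3$--manifold with a framed knot in its interior and a pair of marked curves in its boundary. Homeomorphisms of blocks must respect these data.
\begin{enumerate}
\item A \emph{surface block} is a manifold $Q=N_0\cup(\Sigma\times I)\cup N_1$ with a framed knot $K$, as in (1) and (2) of Definition~\ref{dfn:ljp}. That is, each $\sigma_i\times I$ is glued to an annulus in $\bdry N_i$, longitudinal for $i=1$. The marked curves are $K_\pm$.
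\item A \emph{bridge block} is a solid torus with two $1$--handles attached, $Z=W\cup h_+\cup h_-$, with an arbitrarily framed knot made of two trivial arcs in $W$ and the cores of $h_\pm$. The marked curves are the belt circles of $h_\pm$.
\end{enumerate}
\end{dfn}

Thus $K$ is LJP exactly when $Y$ is the union of a surface block for $K$ and a handlebody in which the marked curves are jointly primitive.

\subsection{Surgery exchanges the two kinds of block.}\label{sec:proof}

\begin{lemma}\label{lem:surgery}
Framed surgery turns a surface block $Q$ into a bridge block $Q^*$ with the same marked curves.
\end{lemma}

\begin{proof}
Write $\Sigma=P\cup(S^1\times I)$, where $K=S^1\times\{0\}$ and $P$ is a four-punctured sphere. The surgery replaces $S^1\times I\times I\subset\Sigma\times I$ by
\[
D^2\times\bdry(I\times I)=(D^2\times\bdry I\times I)\cup(D^2\times I\times\bdry I),
\]
with core $K^*=\{0\}\times\bdry(I\times I)$. The first term completes $P\times I$ to $A\times I$, where $A=P\cup(D^2\times\bdry I)$ is an annulus. The second is a pair of $1$--handles with belt circles $K_\pm$, attached to
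\[
W=N_0\cup(A\times I)\cup N_1.
\]
The knot $K^*$ consists of the cores of these handles and two fibers $\{p,q\}\times I$ of $A\times I$.

As $\sigma_1$ is a longitude, $N_1$ is a collar on $\sigma_1\times I$, so $(A\times I)\cup N_1=A'\times I$ for a wider annulus $A'\supset A$. This in turn is a collar on $\sigma_0\times I$, so $W\cong N_0$ is a solid torus. Join $p$ and $q$ to $\bdry A'-\sigma_0$ by disjoint arcs in $A'$. Their products with $I$ are disjoint bridge disks for the two fibers.
\end{proof}

\begin{lemma}\label{lem:unique}
Any two bridge blocks are homeomorphic.
\end{lemma}

\begin{proof}
Orient both knots. Up to isotopy, trivial arcs are their shadows pushed slightly inward. Any two pairs of disjoint oriented arcs in a torus are ambient isotopic: shrink the arcs, then slide and turn them into place. Hence some homeomorphism of the two solid tori matches the oriented trivial arcs, and we may take it to match the feet of the handles.

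Since the knots are connected, each handle runs from the head of one arc to the tail of the other. Both blocks are orientable, so the homeomorphism extends over the handles, preserving cores and belt circles. Finally, a full twist of one handle about its core changes the framing by one and preserves the knot and the marked curves. So the framings can be matched as well.
\end{proof}

\begin{theorem}[Baker-Hoffman-Licata]\label{thm:main}
Let $K$ be a framed knot in a closed orientable $3$--manifold, and let $K^*$ be the dual knot of the framed surgery. Then $K$ is LJP if and only if $K^*$ is a $(1,2)$--knot in a lens space.
\end{theorem}

\begin{proof}
Write $Y$ and $Y^*$ for the manifolds containing $K$ and $K^*$.

\smallskip
\noindent\emph{From a presentation to a splitting:}

Let $Y=H\cup Q$ as in Definition~\ref{dfn:ljp}. By Lemma~\ref{lem:surgery}, $Y^*$ is the union of $H$ and a bridge block $Q^*=W\cup h_+\cup h_-$. Seen from $H$, the $h_\pm$ are $2$--handles attached along $K_\pm$. By Lemma~\ref{lem:drill}, $V=H\cup h_+\cup h_-$ is a handlebody that meets $K^*$ in two trivial arcs. Since $\bdry V=\bdry W$ is a torus, $Y^*=V\cup W$ exhibits $K^*$ as a $(1,2)$--knot.

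\smallskip
\noindent\emph{From a splitting to a presentation:}

Let $Y^*=V\cup W$ exhibit $K^*$ as a $(1,2)$--knot, and let $H$ be the exterior of $K^*\cap V$ in $V$. The rest of $Y^*$ is a bridge block $Z$, and by Lemma~\ref{lem:drill}, $H$ is a handlebody in which the marked curves are jointly primitive. Pick any surface block $Q$. By Lemmas~\ref{lem:surgery} and \ref{lem:unique}, $Z\cong Q^*$. Undoing the surgery gives $Y=H\cup Q$ with the same marked curves, so $K$ is LJP.
\end{proof}

\subsection{Connections and extensions}\label{sec:connections}

\begin{remark}
The block $Q$ in the last paragraph was arbitrary, so the pair $(N_0,\sigma_0)$ in a presentation of an LJP knot may be prescribed up to homeomorphism. Choosing $\sigma_0$ to be a longitude recovers the observation in \cite[Section 2.2]{BHL} that $\Sigma$ can be taken to be a Seifert surface.
\end{remark}

The surface itself may be varied too.

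\begin{addendum}\label{add:genus}
Fix $g\geq0$, a compact connected surface $F$, orientable or not, with $\bdry F\neq\emptyset$ and $\chi(F)=-1-g$, and a two-sided non-separating curve $c$ in its interior. The dual of a framed knot $K\subset Y$ is a $(g,2)$--knot if and only if $F$ embeds in $Y$ so that $c$ with its surface framing is $K$, and the exterior of $F$ is a handlebody in which the two impressions of $K$ are jointly primitive.
\end{addendum}

\begin{proof}
Let $Q$ be the $I$--bundle over $F$ with orientable total space; this is the regular neighborhood of any embedded copy of $F$. The surgery in Lemma~\ref{lem:surgery} turns $Q$ into $W\cup h_+\cup h_-$, where $W$ is an $I$--bundle over the connected surface $A$ obtained by compressing $F$ along $c$. Since $\chi(A)=1-g$, the manifold $W$ is a genus $g$ handlebody. It meets $K^*$ in two fibers, which have bridge disks lying over disjoint arcs to $\bdry A$. The proofs of Lemma~\ref{lem:unique} and Theorem~\ref{thm:main} now apply with genus $g$ in place of genus one.
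\end{proof}

For instance, a twice-punctured Klein bottle also detects the duals of $(1,2)$--knots, as remarked in \cite[Section 2.1]{BHL}. A once-punctured torus detects the duals of knots in $S^3$ with bridge number at most two.

\end{document}
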